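\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\def\C{\mathbb C}\def\PP{\mathbb P}
\def\cO{\mathcal O}\def\cM{\mathcal M}\def\cH{\mathcal H}
\def\cN{\mathcal N}\def\cT{\mathcal T}\def\cY{\mathcal Y}
\def\g{\mathfrak g}\def\Si{\Sigma}\def\Ga{\Gamma}
\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}\def\ep{\epsilon}
\def\Pf{\noindent{\it Proof:} }

\begin{document}

\title{Dense Jumping in the Enumeration of Curves\\
with a Fixed Complex Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that counts of curves with a fixed generic complex structure
on a smooth cubic surface are not symplectic invariants.
They drop at Eckardt points in every genus $g\ge6$.
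As the genus grows, they drop along infinitely many hypersurfaces,
whose union is Zariski dense in the moduli space of cubic surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Let $S$ be a complex del Pezzo surface, $\be\in H_2(S;\mathbb Z)$, and $g\ge3$.
Suppose that
$$N\equiv-K_S\cdot\be-2g+2\ge0.$$
Given a smooth curve $\Si$ of genus $g$ and $\mu\in S^N$, a {\it solution}
is a tuple $(u;y_1,\dots,y_N)$ in which $u\colon\Si\to S$ has class $\be$
and is birational onto its image, and $u(y_l)=\mu_l$ for all $l$.
Let $n_{g,\be}(S)$ be the number of solutions for general $(\Si,\mu)$.

For the plane, the corresponding numbers were found in genus zero in \cite{KM,RT},
in genus one in \cite{I,P}, in genus two in \cite{KQR,Z2},
and in genus three by Zinger \cite{Z}.
The approach of \cite{I,Z2,Z} writes the count as a Ruan--Tian invariant minus
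a correction, and evaluates the correction by genus-zero intersection numbers.
Biswas, Mukherjee, and Thakre carried this out on del Pezzo surfaces
in genus one and two \cite{BMT1,BMT2}.
When the complex structure of $\Si$ is left free, the counts on cubic surfaces
are Gromov--Witten invariants in every genus \cite{V}.

These results suggest that $n_{g,\be}(S)$ should always be determined by
the symplectic topology of~$S$. We prove that it is not, and that the failure
cannot be confined to a proper subvariety of moduli.

Let $\cM$ be the moduli space of smooth marked cubic surfaces, that is,
of ordered sextuples of points in general position in $\PP^2$ up to projectivity.
It is smooth and irreducible of dimension four, and the marking
identifies the homology groups of its members.
By Lemma~\ref{reg}, $n_{g,\be}$ attains its maximum $n_{g,\be}^{\rm gen}$
on a Zariski open subset of $\cM$. Put
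$$J_{g,\be}=\big\{S\in\cM: n_{g,\be}(S)<n_{g,\be}^{\rm gen}\big\}.$$

\begin{thm}\label{dense}
The union of the sets $J_{g,\be}$ over all $g$ and $\be$ contains infinitely many
irreducible hypersurfaces of $\cM$. In particular, it is Zariski dense.
The same holds for marked del Pezzo surfaces of degrees two and one.
\end{thm}

The hypersurfaces come from relations in a Picard group.
Their general members have a nodal hyperplane section with a smooth point $a$
such that four prescribed classes, of the same large degree $m$,
all restrict to $m[a]$. A simpler hypersurface appears in every genus from six on.

\begin{thm}\label{eck}
Suppose three lines of $S\in\cM$ pass through one point.
Let $h$ be the pull-back of the class of a line by a blowdown $S\to\PP^2$
that contracts none of the three. If $g\ge6$ and
$\be+K_S-(g-3)h$ is nef, then $S\in J_{g,\be}$.
\end{thm}

By Moser's theorem, any two members of $\cM$, with their Fubini--Study forms, are
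symplectomorphic compatibly with the markings. This gives the following.

\begin{crl}
For each $g\ge6$, the numbers $n_{g,\be}$ are not symplectic invariants.
There is no nonempty Zariski open subset of $\cM$ on which all the numbers
$n_{g,\be}$ are given by formulas in Gromov--Witten invariants and
classical intersection numbers.
\end{crl}

We do not compute the size of the jumps, and we do not settle the case of
quartic del Pezzo surfaces. Nor do we extend the formula of \cite{Z} for the
plane to higher genus. Our results show that no such extension can
hold, in terms of symplectic invariants alone, on all del Pezzo surfaces.

The closest phenomenon we know is the drop of the genus-three plane count
when $\Si$ has a hyperflex \cite{Z}; there the domain is special, while here
it is general. A different problem arises when the points $y_l$ are fixed
as well; see \cite{Li}. For that problem, \cite{BLLRST} found Fano manifolds,
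including special hypersurfaces, whose virtual counts are not enumerative.

\subsection{Summary}

A count drops when a solution on nearby surfaces converges to a stable map
that contracts $\Si$ to a point $p$. Such a limit consists of rational curves
through $p$. After rescaling at $p$, the curve $\Si$ reappears in a weighted
projective plane. Limits of this type are the ones analyzed in \cite{I,Z2,Z}.
On a general surface and for general constraints, the limits we construct
do not exist. They appear when several rational curves with a prescribed
branch at $p$ come together on a special surface.

Section~\ref{setting} turns this into a criterion, Proposition~\ref{crit}.
Section~\ref{cores} constructs the rescaled curves. It controls the
restricted tangent bundle by attaching rational curves, a method used,
for example, in \cite{La}. Section~\ref{proofs} constructs the rational curves
and proves the two theorems. For Theorem~\ref{dense} we use cuspidal curves
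obtained from a nodal anticanonical curve by a birational involution.
Constructions of this kind go back to Orevkov \cite{O}; see also \cite{MS}.
The existence of our curves is governed by the periods of the anticanonical
pair, in the sense of Looijenga \cite{Lo}.

\section{The Deformation Setting}\label{setting}

\subsection{Regular Solutions}

Call a solution {\it regular} if the differential of the evaluation map,
$$H^0(\Si,u^*TS)\oplus\bigoplus_lT_{y_l}\Si\longrightarrow\bigoplus_lT_{\mu_l}S,$$
is an isomorphism. Since $\chi(u^*TS)=N$, regularity implies $H^1(u^*TS)=0$.
Let $N_u$ be the cokernel of $du$.

We use a lemma of Arbarello and Cornalba \cite{AC}, see also \cite[\S2]{CH}:
at a general point of a reduced family of pairwise non-isomorphic birational maps
from smooth curves, the tangent space injects into $H^0(N_u/{\rm torsion})$.

\begin{lmm}\label{reg}
(1) For general $(\Si,\mu)$ there are finitely many solutions.
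They are regular, and their images avoid any finite set given in advance.\\
(2) A regular solution extends uniquely to all nearby triples $(S,\Si,\mu)$.
For any $(\Si,\mu)$, there are at most $n_{g,\be}(S)$ regular solutions.\\
(3) The function $n_{g,\be}$ on $\cM$ is bounded and Zariski lower semicontinuous.
\end{lmm}

\Pf (1) Let $u$ be general in a component of the space of birational maps
that dominates the moduli space of curves. Then
$h^0(N_u/{\rm torsion})\ge3g-3>g$, so this line bundle is nonspecial and $H^1(N_u)=0$.
The component is therefore smooth at $u$, with tangent space $H^0(N_u)$
of dimension $3g-3+N$. The lemma above now shows that $N_u$ has no torsion.
Its degree is $N+4g-4\ge2g$, so it is globally generated, and a general
member avoids a given finite set. With $N$ marked points added, the component
has the same dimension as the space of pairs $(\Si,\mu)$.
Generic smoothness gives the claim.

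(2,3) Regular solutions form a space that is \'etale and of finite type over
the space of triples $(S,\Si,\mu)$. This gives (2) and boundedness.
The set $\{n_{g,\be}\ge r\}$ is the image in $\cM$ of the space of $r$-tuples
of distinct regular solutions for a common triple, and so is open.

\subsection{Rescaling at a Point}

We use two pairs of weights, each with an associated integer $t$:
$$w=(1,1),\ \ t=3;\qquad\qquad w=(m,m+1)\ \text{ with }m\ge3,\ \ t=4.$$
Put $|w|=w_1+w_2$.

Let $(B,0)$ be a germ of a complex manifold and $\pi\colon B\to\cM$ a submersion.
Write $S_b$ for the surface $\pi(b)$. Suppose each $S_b$ carries a point $p_b$ and
local coordinates $(y,z)$ centered there, depending holomorphically on $b$.
Let $\ep$ be a coordinate on a disk $\Delta$. In the family of surfaces over
$B\times\Delta$,blow up the locus $y=z=\ep=0$ with weights $(w_1,w_2,1)$.
The resulting family $X$ is flat over $B\times\Delta$.
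Its fiber is $S_b$ if $\ep\ne0$ and $\hat S_b\cup P$ if $\ep=0$.
Here $\hat S_b$ is the weighted blowup of $S_b$, and
$P=\PP(w_1,w_2,1)$ has affine coordinates
$(Y,Z)=(y/\ep^{w_1},z/\ep^{w_2})$.
The two surfaces meet along the curve $F$ at infinity of $P$.

For $w=(m,m+1)$, we delete from the central fibers the two singular points on $F$.
The functions
$$s=z/y,\qquad c=y^{m+1}/z^m\in\C^*,\qquad v=Y/Z$$
are then fiber coordinates of $X\to B$ near $F$, and $\ep=sv$.
For $w=(1,1)$ the usual charts have the same form $\ep=sv$.
In both cases,
$$K_{\hat S_b}=K_{S_b}+(|w|-1)F,\qquad K_P=-(|w|+1)F.$$

Let $\g$ be the span of $\partial_Y$, $\partial_Z$,
$w_1Y\partial_Y+w_2Z\partial_Z$ and, if $w=(m,m+1)$, also $Y\partial_Z$.
These vector fields on $P$ vanish along $F$, and $\dim\g=t$.

An {\it admissible curve} in $S_b$ is an immersion $R\colon\PP^1\to\hat S_b$
that meets $F$ exactly once, transversally. The point of intersection is
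its {\it slope}. For $w=(m,m+1)$, this means that the curve has one branch at $p_b$,
of the form $(y,z)=(\la^m\cdot{\rm unit},\la^{m+1}\cdot{\rm unit})$.
We write $[R]$ for its class in $S_b$. Its normal bundle in $\hat S_b$ has degree
\begin{equation}\label{deg}
-K_{S_b}\cdot[R]-|w|-1.
\end{equation}
We call $R$ {\it obstructed} if this degree is $-2$, and {\it free} if it is nonnegative.

Next, let $f\colon\Ga\to P$ be an unramified map from a connected nodal curve.
Suppose $D=f^*F=x_1+\dots+x_k$ consists of $k\ge t$ distinct smooth points,
with at least one on each component. Put $D_0=x_1+\dots+x_t$.
The normal bundle of $f$ is
$$N_\Ga=\omega_\Ga\big((|w|+1)D\big).$$
For an effective divisor $A$ supported on $D$, define the vector bundle
$$\cT_A=\ker\big(f^*TP\longrightarrow N_\Ga|_A\big).$$
Restriction maps $\g$ to $H^0(\cT_D)$, injectively for all curves considered below.

\begin{dfn}
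A \underline{core} with slopes $c_j=f(x_j)$ is a map $f$ as above
such that $\Ga$ is smooth of genus at least three and
\begin{equation}\label{core}
H^1(\cT_{D_0})=0,\qquad H^0(\cT_D)=\g.
\end{equation}
\end{dfn}

For a core, the sequence $0\to T\Ga\to\cT_A\to N_\Ga(-A)\to0$ shows that
\begin{equation}\label{ks}
\begin{aligned}
&H^0(N_\Ga(-D_0))\to H^1(T\Ga)\ \text{ is surjective},\\
&H^0(N_\Ga(-D))\to H^1(T\Ga)\ \text{ has kernel of dimension }t.
\end{aligned}
\end{equation}

\subsection{A Criterion for a Jump}

\begin{prp}\label{crit}
Let $R_1,\dots,R_k$ be admissible curves in $S_0$, with $R_1,\dots,R_t$ obstructed
and the rest free. Suppose $R_1$ is birational onto its image, and that this image
differs from the others. Assume the following.\\
(a) There is a submanifold $B_0\subset B$ of codimension $t$ through $0$, over which
$R_1,\dots,R_t$ extend to holomorphic families. Every $t$-tuple of admissible curves
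in a surface $S_b$ that is close to $(R_1,\dots,R_t)$ belongs to these families.\\
(b) The map $\pi$ embeds $B_0$ as a hypersurface germ in $\cM$.\\
(c) There is a core of genus $g$ whose slopes are those of $R_1,\dots,R_k$.\\
Then $S_b\in J_{g,\be}$ for all $b\in B_0$ near $0$, where $\be=\sum_j[R_j]$.
\end{prp}

\Pf (1) Attach $R_j$ to the core $\Ga$ at $x_j$. This gives an unramified map from
a nodal curve $\Si_0$ to $\hat S_0\cup P$ which locally embeds $\Si_0$ as a
Cartier divisor. Its normal bundle $\cN$ restricts to the normal bundles
of the components in their respective surfaces. Since $H^1(N_\Ga(-D))=0$, the sequence
$$0\longrightarrow N_\Ga(-D)\longrightarrow\cN\longrightarrow
\bigoplus_j\cN|_{R_j}\longrightarrow0$$
and (\ref{deg}) give
$$\chi(\cN)=g-1-K_{S_0}\cdot\be=3g-3+N,\qquad h^1(\cN)=t.$$

Let $W$ be the kernel of the Kodaira--Spencer map $H^0(\cN)\to H^1(T\Ga)$.
Sections of $\cN$ vanish on $R_1,\dots,R_t$, and every section of $N_\Ga(-D_0)$
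extends over the free curves. By (\ref{ks}), the Kodaira--Spencer map is
surjective, so $\dim W=N+t$. Also by (\ref{ks}), the restriction of $W$ to the
free curves has a kernel of dimension $t$. Its image thus has dimension $N$;
in particular $N\ge0$. We can therefore choose distinct points $y_1,\dots,y_N$ on the
free curves, away from $F$, such that
\begin{equation}\label{onto}
W\longrightarrow\bigoplus_l\cN|_{y_l}\quad\text{is surjective.}
\end{equation}

(2) Let $\cH$ be the germ of the space of deformations of this marked map
into the fibers of $X\to B\times\Delta$. The map embeds $\Si_0$ in a space
locally isomorphic to $X$, so its deformations are those of a Cartier divisor
in a flat family. They have tangent space $H^0(\cN)$ and obstructions in $H^1(\cN)$,
relative to the base and before adding marked points.
By the standard dimension estimate \cite[\S I.2]{Ko},
every component of $\cH$ has dimension at least
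$$\chi(\cN)+N+\dim B+1.$$

The node $x_j$ persists if $\ep=0$ and is smoothed otherwise, since $\ep=sv$.
Let $\cH_0$ be the reduced locus $\ep=0$. By (a), it lies over $B_0$, and its first
$t$ rational components are determined by $b$. The core and the free curves
deform smoothly with arbitrarily prescribed slopes, since
$H^1(N_\Ga(-D))=0$ and $H^1(\cN|_{R_j}(-1))=0$ for $j>t$.
Hence $\cH_0$ is smooth over $B_0$, and
$$\dim\cH_0=h^0(\cN)+N+\dim B-t=\chi(\cN)+N+\dim B.$$
Take a small representative with $\cH_0$ connected, and an irreducible component
$\cH'$ of $\cH$ through the base point. The dimension counts show that
$\cH'$ contains $\cH_0$ as a hypersurface.

At a point of $\cH$ with $\ep\ne0$, we have an immersion of a smooth genus-$g$ curve
in $S_b$, of class $\be$. It is birational onto its image, because it has
a single preimage near a general point of $R_1$.
Its normal bundle has degree greater than $2g-2$.
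Thus $\cH\to B\times\Delta$ is smooth at such a point.

(3) Let $\cY$ be the manifold of triples $(S,\Si,\mu)$, with $\Si$ in
the Kuranishi space of $\Ga$. Stabilization and evaluation define
a holomorphic map $\Psi\colon\cH\to\cY$.
Let $\cY_0\subset\cY$ be the hypersurface $S\in\pi(B_0)$.
By (\ref{onto}) and the surjectivity of the Kodaira--Spencer map,
each fiber of $\cH_0\to B_0$ submerses onto the space of pairs $(\Si,\mu)$.
By (b), $\Psi\colon\cH_0\to\cY_0$ is then a submersion.

We claim that $\Psi$ has rank $\dim\cY$ at a general point of $\cH'$.
Suppose not. On the normalization of $\cH'$, choose a general point over $\cH_0$;
the normalization is smooth there. Near this point $\Psi$ has constant rank
$\dim\cY-1$, so it maps a neighborhood into a smooth hypersurface.
That hypersurface contains an open piece of $\cY_0$, and so equals $\cY_0$ locally.
But the points of the neighborhood with $\ep\ne0$ map onto a set with
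nonempty interior in $\cM$, by the end of (2). This is a contradiction.

Where $\ep\ne0$, the map $\Psi$ factors through the space of marked maps over $\cM$,
which is smooth of dimension $\dim\cY$ there. So a general point of $\cH'$
gives a regular solution.

(4) Fix $b\in B_0$ near $0$. By (3), some point of $\cH_0$ over $b$ maps to a
pair $(\Si,\mu)$ that is general for $S_b$. Approach this point by general
points of $\cH'$. They give regular solutions for triples converging to $(S_b,\Si,\mu)$,
and their images converge to a reducible cycle.
The $n_{g,\be}(S_b)$ solutions for $(S_b,\Si,\mu)$ also extend to these triples, as
regular solutions whose images converge to irreducible curves.
By Lemma~\ref{reg}, $n_{g,\be}^{\rm gen}\ge n_{g,\be}(S_b)+1$.

\section{Construction of Cores}\label{cores}

It is enough to construct nodal curves, of arithmetic genus at least three,
that satisfy (\ref{core}). Indeed, let $I$ be the ideal of the nodes and
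$\tilde\Ga$ the normalization. Then
$$H^1\big(N_\Ga(-D)\otimes I\big)=H^1\big(\omega_{\tilde\Ga}(|w|D)\big)=0.$$
So all nodes can be smoothed while the slopes stay fixed.
The conditions (\ref{core}) persist by semicontinuity.

\subsection{The Weights $(1,1)$}

\begin{lmm}\label{wheel}
If $w=(1,1)$ and $k\ge6$, there is a core of genus $k$ with any $k$ given
distinct slopes.
\end{lmm}

\Pf (1) Choose general lines $L_1,\dots,L_k$ in $P=\PP^2$ with the given slopes.
Form $\Ga$ by gluing the following pairs at their intersection points:
$L_1$ with every other line; consecutive lines in the cycle
$$L_2,\ L_4,\ L_3,\ L_5,\ L_6,\ \dots,\ L_k,\ L_2;$$
and $L_2$ with $L_3$. There are $2k-1$ nodes, so the genus is $k$.
The line $L_1$ carries $k-1$ nodes, $L_2$ and $L_3$ carry four each,
and every other line carries three.

A section of $f^*TP$ is the same as a first-order motion of the $k$ lines that preserves
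the cross-ratios of the nodes on each line. This amounts to $k-4$ linear conditions
from $L_1$, and one from each of $L_2$ and $L_3$.
The section lies in $\cT_D$ if and only if every line moves parallel to itself.
It lies in $\cT_{2D_0}$ if and only if $L_1,L_2,L_3$ do not move.

(2) The $k-2$ conditions remain independent when $L_1,L_2,L_3$ are fixed.
Moving the points $L_j\cap L_1$ for $j\ge5$ changes the cross-ratios on $L_1$
arbitrarily. Rotating $L_5$ about $L_5\cap L_1$ changes only the cross-ratio on $L_3$.
Rotating $L_k$ about $L_k\cap L_1$ changes only the one on $L_2$. Thus
$$h^0(\cT_{2D_0})=2(k-3)-(k-2)=k-4=\chi(\cT_{2D_0}).$$
It follows that $H^1(\cT_{2D_0})=0$, and so $H^1(\cT_{D_0})=0$.

(3) Take a section of $\cT_D$. After subtracting an element of $\g$, we may assume
that it fixes $L_1,L_2,L_3$. Use $L_1$ and $L_2$ as coordinate axes, and let
$A_j$ and $B_j$ be the intercepts of $L_j$ for $j\ge3$.
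The ratios $B_j/A_j$ are fixed by the slopes and are distinct.
A parallel motion has $\dot A_j/A_j=\dot B_j/B_j$.
The conditions on $L_1$ and $L_2$ say that, for some constants $\theta$ and $\theta'$,
$$\dot A_j=\theta A_j(A_j-A_3)\quad(j\ge4),\qquad
\dot B_j=\theta'B_j(B_j-B_3)\quad(j=4,k).$$
Hence $\theta(A_j-A_3)=\theta'(B_j-B_3)$ for $j=4,k$.
The determinant of this system is a polynomial in $A_3,A_4,A_k$, in which
$A_4A_k$ has coefficient $\pm(B_k/A_k-B_4/A_4)\neq0$.
For general lines we get $\theta=0$, and the section vanishes.

\subsection{The Weights $(m,m+1)$}

Let $G$ be the group of automorphisms
$$(Y,Z)\longmapsto(\alpha_1Y+\alpha_2,\ \alpha_3Z+\alpha_4Y+\alpha_5),
\qquad\alpha_1\alpha_3\ne0,$$
of $P$. By a {\it line} we mean a $G$-translate of the Chebyshev curve
$\la\mapsto(T_m(\la),T_{m+1}(\la))$. This curve is immersed, and its image
$T_{m+1}(Y)=T_m(Z)$ has only ordinary double points.
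A line is thus given by polynomials $(A(\la),B(\la))$ of degrees $m$ and $m+1$.
It meets $F$ transversally at $\la=\infty$, and every slope occurs.
Two lines of different slopes meet in $m(m+1)$ points of $\C^2$,
counted with multiplicity.

\begin{lmm}\label{line}
Let $L$ be a line, $x$ its point at infinity, and $\vartheta(\la)$
the polynomial part of $B'/A'$. Put $e=\partial_Z$ and
$e'=\partial_Y+\vartheta(\la)\partial_Z$.\\
(1) We have $TP|_L=\cO(m+1)e\oplus\cO(m+1)e'$ and
$\cT_x=\cO(m)e\oplus\cO(m+1)e'$.\\
(2) A section of $\cT_x$ that takes equal values at the two preimages
of every double point of $L$ is the restriction of an element of $\g$.
\end{lmm}

\Pf (1) Near $x$, the bundle $TP|_L$ is spanned by $Y\partial_Y$, $Z\partial_Z$,
and the tangent field $\la^2(A',B')$. Its sections are therefore the pairs of polynomials
of degrees at most $m+1$ and $m+2$ whose coefficients in these degrees are proportional
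to those of $\la^2(A',B')$. These are exactly the sections $Ue+Ve'$ with
$\deg U,\deg V\le m+1$. Since $B'/A'-\vartheta=O(\la^{-1})$, we have
$$Ve'=(V/A')(A',B')+O(\la^m)e.$$
The first term is tangent to $L$ and the second vanishes at $x$.
On the other hand, $\la^{m+1}e$ is transverse to $L$ at $x$. This gives $\cT_x$.

(2) Both components of the section descend to the coordinate ring of the
affine nodal image. This ring is spanned by the monomials $Y^iZ^j$ with $j<m$, which
have distinct degrees $im+j(m+1)$ in $\la$. As $m\ge3$, its elements of degree
at most $m+2$ are the combinations of $1$, $Y$, and $Z$.
So the second component has degree at most $m+1$, and by (1) the first has degree
at most $m$. The section thus comes from the Lie algebra of $G$.
Such a vector field is tangent to $F$. It lies in $\cT_x$ only if it vanishes at $x$,
and then it belongs to $\g$.

\begin{lmm}\label{wcore}
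If $w=(m,m+1)$, then for any $c_1,\dots,c_4\in\C^*$, not necessarily distinct,
there is a core whose first four slopes are $c_1,\dots,c_4$.
\end{lmm}

\Pf (1) We use curves $\Ga$ whose components are lines, and whose image in $\C^2$
has only ordinary double points. One component $L_0$ will have a slope
different from all the others. Start with $L_0$ and general lines $L_1,\dots,L_4$
of slopes $c_1,\dots,c_4$, each glued to $L_0$ at one point.
By Lemma~\ref{line}(1), $H^1(\cT_{D_0})=0$ and $h^0(\cT_D)>4$.

Suppose we glue a further line $M$ to $\Ga$ at $m+2$ points.
The sections of $TP|_M$ vanishing at these points form the sheaf $\cO(-1)^{\oplus2}$.
So $H^1(\cT_{D_0})$ remains zero, and the new space $H^0(\cT_D)$ injects into the old one.
The genus increases by $m+1$. It is therefore enough to show that any given
$\delta\in H^0(\cT_D)\setminus\g$ fails to extend for a suitable $M$.
Finitely many such steps then yield (\ref{core}).

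(2) There are two smooth points $q,q'\in\Ga$, with a common image $o\in\C^2$,
such that $\delta(q)\ne\delta(q')$. Otherwise Lemma~\ref{line}(2) gives
$\xi\in\g$ with $\delta=\xi$ on $L_0$. On every other component,
$\delta-\xi$ then vanishes at $m(m+1)\ge m+2$ points.
By Lemma~\ref{line}(1) it is zero, contrary to the choice of $\delta$.

Take a line $M_0$ passing through $o$ at a smooth point $\la_0$
where its tangent is not vertical. In coordinates centered at $o$, the stabilizer
of $o$ in $G$ consists of the maps $(Y,Z)\mapsto(\alpha_1Y,\alpha_3Z+\alpha_4Y)$.
It acts transitively on slopes, on non-vertical directions at $o$,
on $\{Y\neq0\}$, and on $\{Y=0\}\setminus\{o\}$.
After applying a general element of it, we may assume that:
\begin{itemize}
\item the slope of $M_0$ is different from that of $L_0$;
\item $M_0$ is transverse to both branches of $f(\Ga)$ at $o$;
\item $e'(\la_0)$ is not parallel to $\delta(q)-\delta(q')$;
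\item $M_0$ meets $L_0$ transversally at $m$ further points, with distinct parameters,
which are smooth points of $f(\Ga)$.
\end{itemize}

(3) Let $M$ be a small general translate of $M_0$.
It meets the two branches at distinct parameters $\la_1,\la_2$ near $\la_0$.
Glue $M$ to $\Ga$ at these two points and at the $m$ points near those chosen above.

If $\delta$ extends to a section of $\cT_D$ on the enlarged curve, its restriction to
$M$ is $Ue+Ve'$ with $\deg U\le m$. Let the translation tend to zero.
The values of $U$ at $\la_1$ and at the other $m$ gluing points stay bounded, and these
$m+1$ parameters have distinct limits. So the coefficients of $U$ stay bounded, and
$U(\la_1)-U(\la_2)\to0$. But this difference tends to the $e$-component of
$\delta(q)-\delta(q')$, which is nonzero. Thus $\delta$ does not extend when the
translation is small enough.

\section{Rational Curves and Proofs of the Theorems}\label{proofs}

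\subsection{Cuspidal Curves on Cubic Surfaces}

Fix an irreducible nodal plane cubic. Identify its smooth locus with $\C^*$ in such a way
that three points are collinear when their product is $1$.
For $b=(a_0,a_1,\dots,a_6)\in(\C^*)^7$, let $S_b$ be the blowup of the plane at
$a_1,\dots,a_6$. Let $C\subset S_b$ be the strict transform of the cubic and $p$ its node.
To a class $\ga=dh-\sum n_ie_i$ of degree $|\ga|=3d-\sum n_i$ we attach the character
$$\psi_\ga(b)=a_0^{|\ga|}\prod_{i=1}^6a_i^{n_i}.$$
Then
\begin{equation}\label{period}
\cO(\ga)|_C\cong\cO_C\big(|\ga|\,[a_0]\big)\quad\Longleftrightarrow\quad\psi_\ga(b)=1.
\end{equation}
The map $\ga\mapsto\psi_\ga$ embeds the Picard group in the character group of
$(\C^*)^7$ with finite index.

Let $\Omega$ be the nonempty Zariski open set on which $S_b$ is a smooth cubic surface
and $\psi_\ga\ne1$ for the $27$ line classes and the $27$ conic classes.
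Since six general points lie on an irreducible nodal cubic,
the map $\pi\colon\Omega\to\cM$ is dominant.

The curve $C$ is the tangent plane section at $p$, and it is irreducible.
Hence no line passes through $p$, and the blowup $\tilde S_b$ at $p$ is a del Pezzo
surface of degree two. Its Geiser involution $\iota$ exchanges the exceptional curve
$F_0$ with the strict transform of $C$.
Choose affine coordinates $(y,z)$ of the plane, centered at $p$ and depending locally
holomorphically on $b$, such that $z=0$ has the direction $\iota(a_0)\in F_0$.

\begin{lmm}\label{cusp}
Let $\phi$ be a conic class and $E$ a line class with $E\cdot\phi=1$.
Put $\ga=E+n\phi$ and $m=2n+1\ge3$, and take $w=(m,m+1)$.
If $b\in\Omega$ and $\psi_\ga(b)=1$, then $S_b$ contains an obstructed admissible curve
$R_\ga(b)$, birational onto its image and depending holomorphically on $b$.
Any admissible curve close to it, in a nearby surface $S_{b'}$, has
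$\psi_\ga(b')=1$ and equals $R_\ga(b')$.
\end{lmm}

\Pf (1) Since $(\ga-C)\cdot\phi=-1$, the restriction map
$H^0(S_b,\ga)\to H^0(C,\ga|_C)$ is injective. By Riemann--Roch, the source has
dimension at least $m$ and the target has dimension $m$.
So it is an isomorphism. By (\ref{period}), there is a unique $Q\in|\ga|$ that cuts out
$m[a_0]$ on $C$, and it depends holomorphically on $b$.

As $Q\cdot\phi=1$, the curve $Q$ is a section of the conic bundle together with
components of fibers. Such a component would be a line or a conic meeting
$C$ only at $a_0$, which is excluded on $\Omega$.
Therefore $Q$ is a smooth rational curve, and it misses $p$.

The curve $\iota(Q)\subset\tilde S_b$ is smooth and meets $F_0$ only at $\iota(a_0)$,
with contact of order $m$. Its image $R_\ga(b)$ in $S_b$ is thus smooth away from $p$.
At $p$ it has one branch, on which $y$ and $z$ have orders $m$ and $m+1$.
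So it is admissible. Its anticanonical degree is
$-K_{\tilde S_b}\cdot\iota(Q)+m=2m$, and by (\ref{deg}) it is obstructed.

(2) A nearby admissible curve in $S_{b'}$ lifts to an irreducible curve in $\tilde S_{b'}$
of class $\iota_*\ga$. The lift meets $F_0$ only at $\iota(a_0')$, with multiplicity $m$.
Applying $\iota$ gives a member of $|\ga|$ that cuts out $m[a_0']$ on $C$.
The claim follows from (\ref{period}) and the uniqueness in (1).

\subsection{Proof of Theorem~\ref{dense}}

(1) The conic classes span the rational Picard group. Hence the forms
$d\psi_\phi$ span every cotangent space of $(\C^*)^7$.
The fibers of $\pi$ have dimension three where $\pi$ is a submersion.
We can therefore choose conic classes $\phi_1,\phi_2,\phi_3$ such that
$$(\pi,\psi_{\phi_1},\psi_{\phi_2},\psi_{\phi_3})\colon\Omega\longrightarrow\cM\times(\C^*)^3$$
is \'etale on a nonempty Zariski open set $\Omega'$.
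Choose a fourth conic class $\phi_4$, linearly independent of these.
Choose also line classes $E_j$ with $E_j\cdot\phi_j=1$.

Let $\cM'\subset\cM$ be any nonempty Zariski open set. The compact torus $(S^1)^7$ is
Zariski dense, so it contains a point $b_*\in\Omega'\cap\pi^{-1}(\cM')$.
Fix branches of the logarithms near $b_*$, and integers $k_j(n)$ such that
$2\pi i\,k_j(n)/n\to\log\psi_{\phi_j}(b_*)$. For large $n$, the equations
$$\log\psi_{\phi_j}+\frac1n\log\psi_{E_j}=\frac{2\pi i\,k_j(n)}n,\qquad j=1,\dots,4,$$
define a submanifold $B_0$ of codimension four near $b_*$.
By the implicit function theorem, these submanifolds converge in $C^1$ to the level set
of $(\psi_{\phi_1},\dots,\psi_{\phi_4})$ through $b_*$.
The map $\pi$ is an immersion on that level set, and so on $B_0$ for large $n$.

Fix such an $n$ and a point of $B_0$ near $b_*$. Let $B$ be the germ of $\Omega$ at
that point. In $B$, the submanifold $B_0$ is the locus where $\psi_{\ga_j}=1$ for the four
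classes $\ga_j=E_j+n\phi_j$, which are distinct for large $n$.
Put $m=2n+1$ and $R_j=R_{\ga_j}$.
By Lemma~\ref{cusp}, conditions (a) and (b) of Proposition~\ref{crit} hold.

(2) Lemma~\ref{wcore} provides a core whose first four slopes are those of
$R_1,\dots,R_4$. Let $c_5,\dots,c_k$ be its other slopes.
For $j\ge5$, let $R_j$ be the plane curve
$$z^m=c_j^{-1}y^{m+1}+\nu_jz^{m+1},$$
with $\nu_j$ general. It is rational, is smooth away from $p$, and misses the six blown-up points.
It is admissible with slope $c_j$. It is free, since (\ref{deg}) equals $m+1$.

Proposition~\ref{crit} now shows that some $J_{g,\be}$ contains a hypersurface germ in $\cM'$.
Since $J_{g,\be}$ is Zariski closed and proper, it contains an irreducible hypersurface
that meets $\cM'$. As $\cM'$ is arbitrary, there are infinitely many such hypersurfaces.

(3) A marked del Pezzo surface $S'$ of degree two or one is a blowup of a marked
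cubic surface $S$. By Lemma~\ref{reg}(1), the solutions on $S$ for general data
avoid the blown-up points. So the count on $S'$ in the pull-back of $\be$ equals
$n_{g,\be}(S)$. The map $S'\mapsto S$ of moduli spaces is smooth and dominant.
The preimages of the hypersurfaces above prove the last assertion.

\subsection{Proof of Theorem~\ref{eck}}

(1) Let $R_1,R_2,R_3$ be the three lines and $p$ their common point.
They form the tangent plane section at $p$, so their classes add up to $-K_S$ and
no other line passes through $p$. The blowdown defining $h$ is therefore an isomorphism
near $p$. (Such blowdowns exist: the lines of a tritangent plane can be
realized as the lines through three disjoint pairs of blown-up points.)

Take $w=(1,1)$, and let $B$ be the germ at $(S,p)$ of the universal surface over $\cM$.
The three lines are obstructed admissible curves. They deform uniquely with the surface,
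and remain admissible exactly on the locus $B_0$ where all three pass through the chosen point.

In suitable coordinates $(x:y:z:x')$, we have $p=(1:0:0:0)$ and $S$ is given by
$x'Q=\ell_1\ell_2\ell_3$. Here the $\ell_j$ are linear forms in $y,z$, and $Q(p)\neq0$.
In the family
$$x'Q=\prod_{j=1}^3(\ell_j-\tau_jx),$$
the $j$th line has the local equation $\ell_j=\tau_j$.
So the three equations of $B_0$ have independent differentials, and $B_0$ is smooth of
codimension three in the six-dimensional germ $B$. Since $R_1$ and $R_2$ are transverse,
$\pi|_{B_0}$ is an immersion. This verifies (a) and (b) of Proposition~\ref{crit}.

(2) Put $k=g$. Let $R_4,\dots,R_k$ be the preimages of general lines through the image of
$p$ in the plane. They are free admissible curves of class $h$, and all $k$ slopes are distinct.
Lemma~\ref{wheel} provides a core of genus $g$.
Proposition~\ref{crit} gives the theorem for $\be=-K_S+(g-3)h$.

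(3) To add a nef class $\ga$, we first note that $\ga$ is a sum of classes of immersed
rational curves of anticanonical degree at least two. This follows by induction, as follows.
On a del Pezzo surface of degree between three and seven, a nef class $\ga$ is either ample
or pulled back from a blowdown. In the first case, $\ga+K$ is nef.
In degree three, $-K$ is the class of a nodal plane section. In degrees four to seven,
$-K=(h-e_1)+(2h-e_2-\dots-e_r)$ is a sum of two classes of the required kind.
In degrees eight and nine, nef classes are sums of classes of lines and rulings.

Let $R'$ be a general curve in one of these classes. It misses $p$ and meets $R_k$
transversally. Glue it to $R_k$ at one point. Twist the normal bundle of the union
down by the point on $F$ and by the ideal of the node. The result has degree at least $-1$
on each component of the normalization, so it has no $H^1$.
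The union therefore smooths to a free admissible curve with the same slope as $R_k$.
Repeating this replaces $R_k$ by a free admissible curve of class $h+\ga$.
Proposition~\ref{crit} applies with the same core, which completes the proof.

\end{document}
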